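\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\SG}{\textsc{SuperGreedy++}}
\newcommand{\GP}{\textsc{Greedy++}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dep}{depth}

\title{How Many Passes Does Iterative Peeling Need?\\ Tight Bounds for \SG{} and \GP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How fast does the peeling algorithm \SG{} approach the minimum norm point of a base polytope? Harb, Yassin and Chekuri gave a bound and used it to show that the algorithm also solves submodular minimization and several ratio problems. We determine the worst-case rate up to constant factors. After $T$ passes the squared distance to the optimum is $\Theta(\Gamma/T)$ and the best duality gap is $\Theta(\Gamma\log T/T)$, where $\Gamma$ is a width parameter of the polytope. For monotone supermodular functions on $n$ elements, this improves their bound by a factor of at least $n$.

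The same approach shows that \GP{} finds a $(1-\eps)$-approximate densest subgraph in $8\ln n/\eps^2$ passes, whatever the maximum degree. We prove a matching lower bound on simple unweighted graphs, for every tie-breaking rule. This disproves the conjecture of Boob et al.\ that $O(1/\eps^2)$ passes suffice. In fact, no constant number of passes improves on the ratio $1/2$ of a single pass.
\end{abstract}

\section{Introduction and Background}

Let $V$ be a set of $n\ge2$ elements, let $f:2^V\to\mathbb R$ satisfy $f(\emptyset)=0$, and write $f(v\mid S)=f(S+v)-f(S)$. We call $f$ supermodular if these marginals are nondecreasing in $S$, submodular if $-f$ is supermodular, and monotone if the marginals are nonnegative. All results are stated for supermodular $f$; the submodular versions follow by negation. The base polytope of $f$ is
\[
B(f)=\{x\in\mathbb R^V: x(S)\ge f(S)\text{ for all }S\subseteq V,\ x(V)=f(V)\}.
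\]

\begin{problem}[Minimum Norm Point, MNP]
Find the point $x^*\in B(f)$ of least Euclidean norm.
\end{problem}

By work of Fujishige \cite{Fuj}, level sets of $x^*$ solve the next two problems.

\begin{problem}[Submodular Function Minimization, SFM]
Minimize $-f(S)$ over $S\subseteq V$.
\end{problem}

\begin{problem}[Unrestricted Densest Supermodular Set, UDSS]
Find a nonempty $S$ of maximum density $f(S)/|S|$. We denote the optimum by $\lambda^*$.
\end{problem}

Negation turns UDSS into the Unrestricted Sparsest Submodular Set problem (USSS). The monotone case of UDSS is Densest Supermodular Set (DSS), and the case $f(S)=|E(S)|$ for a graph is Densest Subgraph (DSG).

\paragraph{Iterative peeling.}
We use \SG{} as defined in \cite{CQT}. It maintains \emph{loads}, starting from $\ell_0=0$. Pass $t$ begins with $S=V$ and repeatedly removes from $S$ an element $v$ of least \emph{key}
\[
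\ell_{t-1}(v)+f(v\mid S-v),
\]
recording $d_t(v)=f(v\mid S-v)$. It then sets $\ell_t=\ell_{t-1}+d_t$ and $x_t=\ell_t/t$. Thus $\ell_t(v)$ is the key at which $v$ was removed. The nonempty sets $S$ that occur are called \emph{suffixes}, and for a ratio problem the output is the densest suffix over all passes. On graphs this is the algorithm \GP{} of Boob et al.\ \cite{Boob}, whose first pass is Charikar's $1/2$-approximation \cite{Cha}.

\paragraph{Motivation.}
Define the duality gap of $x\in B(f)$ by $\gap(x)=\max_{q\in B(f)}\ip{x}{x-q}$, and let $D$ be the diameter of $B(f)$. Harb, Quanrud and Chekuri \cite{HQC} proved that $x_t\to x^*$ by treating peeling as a noisy Frank--Wolfe method. Building on this, the main theorem of Harb, Yassin and Chekuri \cite{HYC} gives an iterate with gap at most $\eps^2$ within
\begin{equation}\label{eq:old}
\tilde O\Bigl(\frac{D^2+n\sum_{u}f(u\mid V-u)^2}{\eps^2}\Bigr)
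\end{equation}
passes. They deduce additive errors $2\eps$ for UDSS and USSS, and $2n\eps$ for SFM. Our first question is what the true rate is.

The second question is older. Boob et al.\ conjectured that $T$ passes of \GP{} give a $(1+1/\sqrt T)$-approximation for DSG, so that $O(1/\eps^2)$ passes suffice for ratio $1-\eps$. Chekuri, Quanrud and Torres \cite{CQT} proved, for all of DSS, the bound
\begin{equation}\label{eq:cqt}
O\Bigl(\frac{\max_v f(v\mid V-v)}{\lambda^*}\cdot\frac{\log n}{\eps^2}\Bigr).
\end{equation}
On graphs the first factor is the maximum degree divided by $\lambda^*$, which can be of order $n$. Recent papers \cite{GT,Chen} still quote \eqref{eq:cqt}, and we know of no improvement to it or to \eqref{eq:old}.

\paragraph{Our Contributions.}
\begin{enumerate}[leftmargin=*,itemsep=0pt]
\item \textbf{The Rate for MNP.} We replace the numerator of \eqref{eq:old} by a parameter $\Gamma$, which is at most $\sum_u f(u\mid V-u)^2$ for monotone $f$. The distance bound holds at every iterate and has no logarithm. The gap bound has one logarithm. Both are tight (Theorems \ref{thm:mnp} and \ref{thm:mnplow}).
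\item \textbf{Ratio Problems and SFM.} We prove direct guarantees that do not pass through the gap. In particular, the maximum degree disappears from \eqref{eq:cqt} on graphs (Theorem \ref{thm:ratio}).
\item \textbf{The \GP{} Conjecture.} The conjecture is false, and the correct number of passes is $\Theta(\log n/\eps^2)$ (Theorems \ref{thm:half} and \ref{thm:low}).
\end{enumerate}

\paragraph{Remark on Scope and Related Work.}
These results concern one algorithm, and we claim no new running time for the problems themselves; see \cite{BGM,GT} for other approximation schemes for DSG. Our upper bounds combine generalized core numbers \cite{BZ} with standard potentials: the accumulated error used in herding \cite{BLO}, the analysis of Frank--Wolfe with step $1/t$ \cite{FG}, multiplicative weights as in \cite{CQT}, and dual averaging \cite{Nes}. Hiding a dense graph behind many sparser ones is the idea of the usual bad example for one pass (see \cite{Boob}). The new task is to keep it hidden for many passes. The closest lower bound we know concerns greedy tree packing, where Arkhipov and Kolmogorov \cite{AK} obtain error of order $1/\sqrt T$ under adversarial tie-breaking. All proofs are in the Appendix.

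\section{Preliminaries and Main Results}

Norms are Euclidean, $z^+=\max(z,0)$, and $H_T=\sum_{t\le T}1/t$. We use Edmonds' greedy theorem \cite{Edm} in the following form. For any removal order, the vector $d$ of recorded marginals lies in $B(f)$ and satisfies $d(S)=f(S)$ on suffixes. It minimizes $\ip{w}{\cdot}$ over $B(f)$ whenever $w$ is nondecreasing along the order. Consequently $B(f+f')=B(f)+B(f')$.

Every $x\in B(f)$ has $\ip{x^*}{x-x^*}\ge0$. Taking $q=x^*$ in the definition of the gap gives
\begin{equation}\label{eq:gap}
\gap(x)\ge\|x-x^*\|^2,\qquad 2\gap(x)\ge\|x\|^2-\|x^*\|^2 .
\end{equation}

\begin{definition}[Widths]
Let $\Delta_v=f(v\mid V-v)-f(\{v\})$, the width of $B(f)$ in coordinate $v$. Let $\Delta_{\max}=\max_v\Delta_v$ and
\[
\Gamma=\max_{p,q\in B(f)}\ \sum_v\Delta_v\,(q_v-p_v)^+ .
\]
\end{definition}

From $|q_v-p_v|\le\Delta_v$ and Cauchy--Schwarz we get
\[
D^2/2\le\Gamma\le D\|\Delta\|\le\|\Delta\|^2 .
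\]
If $f$ is monotone, then also $\|\Delta\|^2\le\sum_u f(u\mid V-u)^2$.

\begin{lemma}\label{lem:core}
Let pass $t$ remove $v_1,\dots,v_n$ in this order, and put $c(v_j)=\max_{i\le j}\ell_t(v_i)$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Every nonempty set $C=\{v:c(v)\ge\theta\}$ is a suffix, and every $v\in C$ satisfies
\[
\ell_t(v)\le c(v)\le\ell_{t-1}(v)+f(v\mid C-v)\le\ell_t(v)+\Delta_v .
\]
\item If $\phi:\mathbb R\to\mathbb R$ is nondecreasing and $1$-Lipschitz, and is applied coordinatewise, then $\ip{\phi(\ell_t)}{d_t-q}\le\Gamma$ for all $q\in B(f)$.
\end{enumerate}
\end{lemma}

\paragraph{Discussion.}
The values $c(v)$ are the core numbers of the pass. A pass is an \emph{exact} linear minimization oracle for $c$, and $c$ is within one width of the loads in each coordinate. Errors therefore do not accumulate over the $n$ removals. This gives our main upper bound.

\begin{theorem}\label{thm:mnp}
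For every supermodular $f$, every tie-breaking rule and every $T\ge1$,
\[
\|x_T-x^*\|^2\le\frac{2\Gamma}{T}
\qquad\text{and}\qquad
\min_{t\le T}\gap(x_t)\le\frac{9\,\Gamma H_T}{T}.
\]
\end{theorem}

Neither bound can be improved by more than a constant factor.

\begin{theorem}\label{thm:mnplow}
Let $T\ge1$. For each statement below there is a monotone supermodular $f$ with $\Gamma>0$ for which it holds, for all $t\le T$ and every tie-breaking rule.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\|x_t-x^*\|^2\ge\Gamma/(2T)$.
\item $\gap(x_t)\ge\Gamma H_T/(16T)$.
\item For a prescribed $U$ with $12\le U\le T/2$, we have $\|\Delta\|=\Theta(UD)$ and $\|x_t-x^*\|^2=\Omega(D\|\Delta\|/T)$.
\end{enumerate}
\end{theorem}

Part (a) is the standard simplex example for Frank--Wolfe \cite{Jag}. Part (c) shows that $\Gamma$ cannot be replaced by $O(D^2)$, the corresponding quantity for Frank--Wolfe. For non-monotone $f$, the marginals $f(u\mid V-u)$ do not control the widths, and \eqref{eq:old} can then be smaller than our bound. Remark \ref{rem:top} shows that \eqref{eq:old} can fail for such functions, so the change of parameter is necessary.

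\section{\SG{} for Ratio Problems and SFM}

For monotone $f$, let
\[
\kappa=\max_{S\neq\emptyset}\frac1{|S|}\sum_{v\in S}f(v\mid S-v).
\]
This average is at most the maximum marginal that appears in \eqref{eq:cqt}. It is a variant of the parameter used in \cite{CQT} to analyze a single pass.

\begin{theorem}\label{thm:ratio}
The following hold for every tie-breaking rule.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item \textbf{(DSS)} Let $f$ be monotone with $\lambda^*>0$, and let $0<\eps<1$. If $T\ge 4\kappa\ln n/(\lambda^*\eps^2)$, the output has density at least $(1-\eps)\lambda^*$.
\item \textbf{(UDSS, USSS)} Let $0<\eps\le\Delta_{\max}$. If $T\ge8\Delta_{\max}^2\ln n/\eps^2$, the output has density at least $\lambda^*-\eps$.
\item \textbf{(SFM)} Some set $S=\{v:\ell_t(v)>\theta\}$ with $t\le T$ has $f(S)\ge\max_{S'}f(S')-\sqrt{2n\Gamma/T}$.
\end{enumerate}
\end{theorem}

For a hypergraph with nonnegative weights and edges of size at most $r$, we have $\kappa\le r\lambda^*$. In particular, $T\ge8\ln n/\eps^2$ passes of \GP{} suffice on every weighted graph. For monotone $f$, comparing parameters shows that (b) saves a factor of at least $n$, up to logarithms, over the bound derived from \eqref{eq:old}. For SFM with error $\eps$, part (c) replaces the factor $n^2$ lost in the rounding of \cite{HYC} by $n$, in addition to replacing the numerator of \eqref{eq:old} by $\Gamma$.

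\section{The \GP{} Conjecture}

Our first construction is short and already refutes the conjecture, on graphs of bounded degree.

\begin{theorem}\label{thm:half}
For all integers $p\ge6$ and $T\ge1$ there is a simple graph with at most $p^{T+4}$ vertices and maximum degree at most $2p+1$ on which $T$ passes of \GP{}, with any tie-breaking, return density at most $\bigl(\frac12+\frac4{p-2}\bigr)\lambda^*$.
\end{theorem}

The second construction gives the right dependence on $\eps$.

\begin{theorem}\label{thm:low}
There is a constant $C$ such that, for all $0<\eps\le10^{-4}$ and $n\ge C\eps^{-4}$, there is a simple $n$-vertex graph on which \GP{}, with any tie-breaking, needs $\Omega(\log n/\eps^2)$ passes to reach density $(1-\eps)\lambda^*$.
\end{theorem}

The graph is built from cliques arranged along a subdivided binary tree. Adjacent cliques oscillate in opposite phases. They therefore take turns receiving the edges between them, even when their loads differ by a small constant. As a result, the shortage of edges at the leaves takes a long time to affect the root.

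\begin{corollary}\label{cor:tight}
Fix $\delta>0$. For $0<\eps\le\frac12-\delta$ and $n\ge C\eps^{-4}$, the worst-case number of passes that \GP{} needs for ratio $1-\eps$ is $\Theta_\delta(\log n/\eps^2)$. Moreover, let $\eps$ and $n$ be as in Theorem \ref{thm:low}.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For every integer $r\ge1$, some DSS instance with $rn$ elements and $\kappa/\lambda^*=2r$ needs $\Omega(r\log n/\eps^2)$ passes, when ties are broken by a suitable fixed order.
\item Some UDSS instance with $n$ elements and $\Delta_{\max}=O(1)$ needs $\Omega(\log n/\eps^2)$ passes for additive error $\eps$.
\end{enumerate}
\end{corollary}

\paragraph{Conclusion and Limitations.}
The worst-case behavior of iterative peeling is now known up to constant factors for MNP and, in the ranges above, for DSG, DSS and UDSS. We do not prove a matching lower bound for SFM, and we do not treat $\eps$ much smaller than $n^{-1/4}$. The constants in Theorem \ref{thm:low} are large, and our examples do not conflict with the fast convergence observed in \cite{Boob,HYC}.

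\appendix
\section{Proofs of the Upper Bounds}

\subsection{Proof of Lemma \ref{lem:core}}
(a) The vector $c$ is nondecreasing along the order, so $C$ is a suffix. Clearly $\ell_t\le c$. Given $v\in C$, let $i$ be the first index with $c(v_i)=c(v)$, and put $S=\{v_i,\dots,v_n\}$. Then $v\in S\subseteq C$ and $c(v)=\ell_t(v_i)$. Since $v_i$ had the least key in $S$,
\[
c(v)\le\ell_{t-1}(v)+f(v\mid S-v)\le\ell_{t-1}(v)+f(v\mid C-v).
\]
Finally, $f(v\mid C-v)-d_t(v)\le f(v\mid V-v)-f(\{v\})=\Delta_v$.

(b) Let $\xi=\phi(c)-\phi(\ell_t)$. By (a), $0\le\xi_v\le\Delta_v$. Edmonds' theorem gives $\ip{\phi(c)}{d_t-q}\le0$. Hence $\ip{\phi(\ell_t)}{d_t-q}\le\ip{\xi}{q-d_t}\le\Gamma$. \qed

\subsection{Proof of Theorem \ref{thm:mnp}}
Let $e_t=\ell_t-tx^*$. Lemma \ref{lem:core}(b) gives
\[
\|e_t\|^2-\|e_{t-1}\|^2\le2\ip{e_t}{d_t-x^*}=2\ip{\ell_t}{d_t-x^*}-2t\ip{x^*}{d_t-x^*}\le2\Gamma .
\]
So $\|e_T\|^2\le2\Gamma T$, which is the first claim.

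Put $g_t=\gap(x_t)$ and $h_t=\|x_t\|^2-\|x^*\|^2\ge0$. The same lemma gives $g_t\le\ip{x_t}{x_t-d_t}+\Gamma/t$. In particular $g_1\le\Gamma$, which settles $T=1$. For $t\ge2$ we have $x_{t-1}-x_t=(x_t-d_t)/(t-1)$, so
\begin{equation}\label{eq:descent}
h_{t-1}-h_t\ge2\ip{x_t}{x_{t-1}-x_t}\ge\frac2{t-1}\Bigl(g_t-\frac\Gamma t\Bigr).
\end{equation}
By \eqref{eq:gap}, $2g_t\ge h_t$. Thus $h_1\le2\Gamma$ and $th_t\le(t-1)h_{t-1}+2\Gamma/t$, and therefore $h_t\le2\Gamma H_t/t$. Let $m=\lfloor T/2\rfloor\ge T/3$ and sum \eqref{eq:descent} over $m<t\le2m$. The coefficients $2/(t-1)$ sum to at least $1$, so
\[
\min_{t\le T}g_t\le h_m+\frac\Gamma m\le\frac{\Gamma(2H_m+1)}m\le\frac{9\,\Gamma H_T}T. \tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thm:ratio}}
For (a) and (b), let $\lambda$ be the output density, fix $\eta>0$, and put $\Phi_t=\sum_v e^{\eta\ell_t(v)}$. Then $\Phi_0=n$. Also $\Phi_T\ge e^{\eta T\lambda^*}$, because $x_T\in B(f)$ has average at least $\lambda^*$ on a densest set.

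In pass $t$ let $w=e^{\eta c}$ and $W=\sum_v w_v$. The vector $w$ is a nonnegative combination of the indicators of the sets $C$ in Lemma \ref{lem:core}(a). Each such set has $d_t(C)=f(C)\le\lambda|C|$. Hence
\begin{equation}\label{eq:layer}
\ip{w}{d_t}\le\lambda W .
\end{equation}

\textbf{(a)} By convexity, $d_t\ge0$ and $\ell_t\le c$, we have $\Phi_t-\Phi_{t-1}\le\eta\ip{w}{d_t}\le\eta\lambda W$. By Lemma \ref{lem:core}(a), each set $C$ also satisfies $\sum_{v\in C}(c(v)-\ell_{t-1}(v))\le\kappa|C|$. So $\ip{w}{c-\ell_{t-1}}\le\kappa W$, and
\[
\Phi_{t-1}\ge W-\eta\ip{w}{c-\ell_{t-1}}\ge(1-\eta\kappa)W .
\]
Take $\eta=\eps/(2\kappa)$. Then $\Phi_t\le\Phi_{t-1}\exp\bigl(\eta\lambda/(1-\eps/2)\bigr)$, and so
\[
\lambda^*\le\frac\lambda{1-\eps/2}+\frac{\ln n}{\eta T}\le\frac\lambda{1-\eps/2}+\frac{\eps\lambda^*}2 .
\]
Thus $\lambda\ge(1-\eps/2)^2\lambda^*\ge(1-\eps)\lambda^*$.

\textbf{(b)} Subtracting $\lambda|S|$ from $f$ changes neither the orders nor the widths, so assume $\lambda=0$. Take $\eta=\eps/(4\Delta_{\max}^2)$ and put $a_v=\eta(c(v)-\ell_t(v))$. Then $0\le a_v\le\eta\Delta_{\max}\le1/4$. Using $e^z\ge1+z$ twice,
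\[
e^{\eta\ell_{t-1}(v)}\ge w_v\bigl(1-a_v-\eta d_t(v)\bigr)\ge(1-a_v^2)\,e^{\eta\ell_t(v)}-\eta w_vd_t(v).
\]
Summing over $v$ and applying \eqref{eq:layer} gives $\Phi_{t-1}\ge(1-\eta^2\Delta_{\max}^2)\Phi_t\ge e^{-2\eta^2\Delta_{\max}^2}\Phi_t$. Hence $\lambda^*\le2\eta\Delta_{\max}^2+\ln n/(\eta T)\le\eps$.

\textbf{(c)} Let $F$ be the largest value of $f$ on the sets in the statement. For $\mu>0$, let $\psi$ be the convex function with $\psi(0)=0$ and $\psi'(z)=\min(1,z^+/\mu)$. It satisfies $\psi(z)\ge(z-\mu/2)^+$. Put $u_t=\psi'(\ell_t)$. By Edmonds' theorem,
\[
\min_{q\in B(f)}\ip{u_t}{q}=\int_0^1f(\{v:u_t(v)>\theta\})\,d\theta\le F .
\]
Convexity and Lemma \ref{lem:core}(b) with $\phi=\mu\psi'$ now give
\[
\sum_v\bigl(\psi(\ell_t(v))-\psi(\ell_{t-1}(v))\bigr)\le\ip{u_t}{d_t}\le F+\Gamma/\mu .
\]
For every $S'$ we have $\sum_v\psi(\ell_T(v))\ge\ell_T(S')-\mu n/2\ge Tf(S')-\mu n/2$. So $f(S')\le F+\Gamma/\mu+\mu n/(2T)$. Taking the infimum over $\mu$ finishes the proof. \qed

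\section{Lower Bounds for the Minimum Norm Point}

A \emph{hyperedge} $e$ of weight $w\ge0$ is the supermodular function $w\,\mathbf 1[e\subseteq S]$. In each pass, its weight goes to the first element of $e$ that is removed. A set is \emph{intact} if none of its elements has been removed in the current pass.

Adding a multiple of $|S|$ to $f$ does not change the orders, the widths, $D$, $\Gamma$, $\gap(x_t)$ or $x_t-x^*$. So we may ignore monotonicity.

\subsection{Proof of Theorem \ref{thm:mnplow}}
\textbf{(a)} Let $n=2T$ and $f(S)=\mathbf 1[S=V]$. Then $\Gamma=1$ and $x_t$ is uniform on $t$ elements. So $\|x_t-x^*\|^2=1/t-1/n\ge1/(2T)$.

\medskip\noindent
\textbf{(b)} Let $K=T+1$. Take disjoint sets $A_k,Z_k$ of size $K$ for $1\le k\le K$, put $A=\bigcup_kA_k$, and define the supermodular function
\[
f(S)=(K-|A\setminus S|)^++\sum_{k=1}^K\Bigl(\frac{|S\cap A_k|-|S\cap Z_k|}k+3\cdot\mathbf 1[A_k\cup Z_k\subseteq S]\Bigr).
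\]
In each pass, the first term gives one unit to each of the first $K$ elements removed from $A$. We show by induction on $t\le T$ that in pass $t$ each hyperedge goes to an element of its set $Z_k$, and the units go to $A_t$.

While $A_k\cup Z_k$ is intact, its least key is $3-t/k$, attained by an element of $Z_k$ that has never received the hyperedge. All keys in $A_k$ exceed $3$ at that time. This proves the first assertion. Next, until $A_t$ is exhausted, $A_t\cup Z_t$ contains an element of key at most $2$: in $Z_t$ while the set is intact, and in $A_t$ afterwards. For $k<t$, the keys in $A_k$ are at least $t/k+1>2$. For $k>t$, the keys in an intact $A_k\cup Z_k$ are at least $3-t/k>2$. So $A_t$ is removed before the rest of $A$.

It follows that $x_t=1/k+\mathbf 1[k\le t]/t$ on $A_k$. Obtain $q\in B(f)$ from $x_t$ by moving the whole contribution of the first term of $f$ to $A_K$. Then
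\[
\gap(x_t)\ge\ip{x_t}{x_t-q}=\sum_{k\le t}\frac Kt\Bigl(\frac1k+\frac1t\Bigr)-1\ge\frac{KH_t}t\ge\frac{KH_T}T .
\]
All widths are at most $4$. After the modular part is subtracted, every base is nonnegative with sum $4K$. Hence $\Gamma\le16K$.

\medskip\noindent
\textbf{(c)} Let $\gamma=U/(4T)$, $L=\lfloor\sqrt{8/\gamma}\rfloor\ge8$ and $\mu_i=\gamma\bigl(i-\frac{L+1}2\bigr)$. Let $m=C_0T^3$ for a large integer constant $C_0$. Take $m$ disjoint copies of the path on $1,\dots,L$, with edges of weight $2$. Let $P_i$ be the set of copies of node $i$, and give each of them modular value $\mu_i-\deg(i)$. We form one \emph{block} for each $i$.
\begin{itemize}[itemsep=0pt]
\item For even $i$, the block is $P_i$. It carries a hyperedge of weight $U$.
\item For odd $i$, the block is $P_i\cup Q_i$, where $Q_i$ consists of two new elements of modular value $\mu_i-2U$. It carries a hyperedge of weight $4U$.
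\end{itemize}
Let $f$ be the sum of all these terms. Then $D=\Theta(\sqrt{mL})$ and $\|\Delta\|=\Theta(U\sqrt{mL})$.

We claim the following for the first $T$ passes. All path edges go to even blocks in odd passes, and to odd blocks in even passes. No element of an even block receives its hyperedge twice. Each element of $Q_i$ receives the hyperedge once in each pair of passes $2s-1,2s$.

Assume this before pass $t$, and measure keys in block $i$ relative to $t\mu_i$. These reference values differ by at most $U/4$ between adjacent blocks. Apart from past and present hyperedge weights, every element of $P_i$ has relative key in $[-4,4]$.

An intact even block has all keys at least $U-4$. Its unused elements, which exist since $m\ge T$, have keys at most $U+4$, and its used ones have keys at least $2U-4$. So an unused element goes first, and after that all keys in the block are at most $U+4$.

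In an intact odd block, the keys in $P_i$ are at least $4U-4$. The keys in $Q_i$ are $2U,2U$ if $t$ is odd, and $0,4U$ if $t$ is even. So the hyperedge goes to $Q_i$ as claimed, and after that all keys in $P_i$ are at most $4$.

If $t$ is odd, the inequality $U+4+U/4<2U$ shows that each even block is exhausted before its neighbors are touched. If $t$ is even, $4+U/4<U-4$ shows the same for each $P_i$ with $i$ odd. This proves the claim.

Hence $x_t=\mu_i-\theta_t$ on $P_i$ for all odd $i$ with $1<i<L$, where $\theta_t$ does not depend on $i$. These values form an arithmetic progression with step $2\gamma$ and at least $L/4$ terms. So
\[
\|x_t\|^2=\Omega(m\gamma^2L^3)=\Omega(mLU/T).
\]
On the other hand, the partial sums $\sigma_i=\mu_1+\dots+\mu_i$ satisfy $|\sigma_i|\le\gamma L^2/8\le1$ and $\sigma_L=0$. Give $1-\sigma_i$ of each edge $\{i,i+1\}$ to $i$ and $1+\sigma_i$ to $i+1$. This cancels all modular values on the paths. Giving each hyperedge to one of its elements then produces a base of norm $O(U\sqrt L)$. For large $C_0$ we get $\|x^*\|\le\|x_t\|/2$, and so $\|x_t-x^*\|^2=\Omega(mLU/T)=\Omega(D\|\Delta\|/T)$. \qed

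\begin{remark}\label{rem:top}
We modify the last function so that all marginals $f(u\mid V-u)$ nearly vanish. Let $\beta\le4U+3$ be the largest of them, and put $\beta_u=\beta-f(u\mid V-u)\in[0,\beta]$. Add a set $Z$ of $T$ new elements. Add nested hyperedges $Z\cup\{u:\beta_u\ge\theta\}$, including $Z$ itself, with total weight $10U$ and with weight exactly $\beta_u$ on those containing $u$. Give each element of $Z$ modular value $\beta-10U-1/n$, where $n$ is the new number of elements.

At the start of each pass $t\le T$, an unused element of $Z$ has smaller marginal than every old element, and no larger load. So the pass begins in $Z$, all new hyperedges disappear, and the old elements are peeled as before. The diameter changes by $O(U)$ and $\|x^*\|=O(U\sqrt T)$. So we still have $\gap(x_t)\ge\|x_t-x^*\|^2=\Omega(UD^2/T)$ for all $t\le T$.

Now subtract $\beta|S|$, after which $n\sum_uf(u\mid V-u)^2\le1$. Take $T=2U$ and let $\eps^2$ be a small constant times $D^2$. Then \eqref{eq:old} is polylogarithmic in $T$, although more than $T$ passes are needed.
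\end{remark}

\section{Lower Bounds for \GP}

Each edge goes to the endpoint that is removed first. To bound all subgraph densities by $\alpha$, it suffices to split each edge between its endpoints so that no vertex gets more than $\alpha$.

Let $P_Q^s$ be the graph on $1,\dots,Q$ in which vertices at distance at most $s$ are adjacent. It has maximum degree at most $2s$ and density at least $s-s^2/Q$. Each of its nonempty subgraphs has a vertex of degree at most $s$, and hence has density at most $s$.

\begin{lemma}\label{lem:hide}
Let all subgraphs of $G_0$ have density at most $\alpha\le s$, and run \GP{} on the disjoint union of $G_0$ and $P_Q^s$. Suppose that after each pass $t\le T$, at least $N$ vertices of $G_0$ have load greater than $st$. Then the output after $T$ passes has density at most $\alpha+(s-\alpha)Q/(N+Q)$.
\end{lemma}

\begin{proof}
Suppose the loads in $P_Q^s$ are at most $s(t-1)$ before pass $t$. While any vertex of $P_Q^s$ survives, one of them has key at most $st$, so every removal is at a key at most $st$. By induction this holds for all $t$. Hence a suffix that meets $P_Q^s$ contains at least $N$ vertices of $G_0$. The bound follows by averaging the densities of the two parts.
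\end{proof}

\subsection{Proof of Theorem \ref{thm:half}}
We orient edges only to describe the construction. A \emph{gadget with parent $u$} has new vertices $a_0,\dots,a_{p+1},b_1,\dots,b_p$ and arcs
\[
u\to a_0,\dots,a_{p-1};\qquad a_0\to a_2,\dots,a_{p+1};\qquad a_i\to b_j\ \text{ for all } i,j\ge1 .
\]
The parent and every $a_i$ have out-degree $p$. Every new vertex lies on at least $p+1$ of these arcs. Start with a root, which is the parent of one gadget of level $1$. For $i<T$, make each vertex $b_j$ of level $i$ the parent of its own gadget of level $i+1$.

The result is acyclic, has at most $3p^T$ vertices, and has maximum degree at most $2p+1$. Split the edges $a_ib_j$ evenly and give all other edges to their heads. This shows that all subgraphs have density at most $p/2+2$.

We claim that after pass $t\le T$, the root and all vertices of level at most $T-t$ have load $pt$. Call these vertices \emph{upper}. By induction, they and the vertices of level $T-t+1$ enter pass $t$ with load $p(t-1)$. Call a removal \emph{premature} if it removes an upper vertex with a surviving in-neighbor, or a vertex of level $T-t+1$ whose gadget has a surviving parent.

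Suppose the first premature removal takes $v$. If $v$ is upper, all its $p$ out-neighbors survive, and so does an in-neighbor. Otherwise its whole gadget and the parent survive. In both cases $v$ has key at least $pt+1$. But some upper vertex survives, and by acyclicity one of the surviving upper vertices has no surviving in-neighbor. Its key is at most $pt$, a contradiction. So no removal is premature, and each upper vertex receives exactly its $p$ outgoing arcs. This proves the claim.

Let $G_0$ consist of $N=p^3$ copies of this graph. Apply Lemma \ref{lem:hide} to their roots, with $s=p-1$ and $Q=p^2$. The output has density at most $p/2+3$, while $\lambda^*\ge p-2$. There are at most $3p^{T+3}+p^2\le p^{T+4}$ vertices. \qed

\subsection{Proof of Theorem \ref{thm:low}}

\paragraph{Construction.}
Fix integers $k\ge2$ and $h\ge32$. Put $T=\lfloor k^2(h-31)/4\rfloor$, $s=525$ and $Q=8ks^2$. Take a complete binary tree of height $h$ and replace each edge by a path of $k$ edges. We call the vertices of this tree \emph{nodes}. The root has degree $2$ and the leaves have depth $hk$.

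A list of $39$ numbers is \emph{narrow with base $b$} if its $j$-th smallest entry is $b+(j-35)^+$. It is \emph{wide with base $b$} if that entry is $b+(j-5)^+$. The narrow list with base $15$ and the wide list with base $0$ both sum to $595$. One \emph{copy} consists of the following.
\begin{itemize}[itemsep=0pt]
\item For each node $i$, a clique $C_i$ on $39$ vertices and a clique $A_i$ on $595$ vertices.
\item For each tree edge $ij$, a $4$-regular bipartite graph between $C_i$ and $C_j$, called a \emph{link}.
\item One edge from each vertex of $A_i$ to $C_i$. The numbers of these edges at the vertices of $C_i$ form the narrow list with base $15$ if $\dep(i)$ is even, and the wide list with base $0$ otherwise.
\end{itemize}
The graph $G_0$ consists of $10^6T+Q$ copies and $502$ shared \emph{hubs}. In each copy, all vertices of $C_i$ are joined to the first $\pi_i$ hubs, where $\pi_i=500$ if $\deg(i)=3$ and $\pi_i=502$ otherwise. We run \GP{} on the disjoint union of $G_0$ and $P_Q^s$.

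\paragraph{Step 1: all subgraphs of $G_0$ have density at most $\alpha=525-1/(2k)$.}
Split clique edges evenly. Give hub edges to $C_i$, and edges between $A_i$ and $C_i$ to $A_i$. Each vertex of $A_i$ gets $298$. For a non-root node $j$, put $\varphi_j=(k+r)/(8k)$, where $r\in\{1,\dots,k\}$ is congruent to $\dep(j)$ modulo $k$. Put $\varphi=0$ at the root. Each edge of the link above $j$ gives $\frac12+\varphi_j$ to $C_j$ and the remainder to its other end. A vertex of $C_i$ then gets
\[
19+\pi_i+2\deg(i)+4\Bigl(\varphi_i-\sum_{j\text{ child of }i}\varphi_j\Bigr).
\]
This equals $525-1/(2k)$ at subdivision nodes and $525-1/k$ at nodes of degree $3$. It is at most $524$ at the root and the leaves.

\paragraph{Step 2: the hubs affect few copies.}
Call a copy \emph{spoiled} if, in one of the first $T$ passes, a hub is removed before one of its neighbors in that copy. Each spoiled copy adds at least one unit to the load of a hub. By Step 1, every subgraph has a vertex of degree at most $1050$, so by induction all loads after pass $t$ are at most $1050t$. Hence at most $502\cdot1050\,T<10^6T$ copies are spoiled.

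Fix one of the at least $Q$ unspoiled copies. We consider only the order in which its own vertices are removed. Every key in $C_i$ includes all $\pi_i$ hub edges.

\paragraph{Step 3: the cliques $A_i$ supply initial loads.}
In pass $1$, keys in the cliques $C_i$ are at most $34+38+512=584$, and keys in an intact $A_i$ are at least $594$. So all the $C_i$ go first, and then each $A_i$ gets loads $0,\dots,594$.

In pass $t\ge2$, keys in the $C_i$ are at least $500t$. While they are all intact, each $A_i$ is removed in order of increasing load, its vertices receiving $595,594,\dots,1$. By induction, the resulting loads in $A_i$ are equal for even $t$ and are consecutive integers for odd $t$, the largest being $594\lceil t/2\rceil+t-1<500t$. So for $t\ge2$ all the $A_i$ go first.

We may therefore discard the $A_i$ and regard the two lists as the loads of the $C_i$ at time $0$.

\paragraph{Step 4: the cliques $C_i$ are removed one at a time.}
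We maintain this invariant between passes: each $C_i$ has narrow or wide loads with an integer base $b_i$, and adjacent nodes have different shapes and bases of opposite parity. It holds at time $0$.

Consider a moment when every $C_j$ is either intact or gone. Let $o_j$ count the neighbors of $j$ whose cliques are intact, and put $E_j=\pi_j+4o_j$, an even number. The least key in an intact $C_j$ is $b_j+38+E_j$. Suppose the next removal is from $C_i$, at key $\theta$. Then all keys in other cliques are at least $\theta$. By parity, those in adjacent cliques are at least $\theta+1$.

After $r$ consecutive removals from $C_i$, with $1\le r<39$, keys in adjacent cliques are at least $\theta+1-\min(r,4)$, and keys in non-adjacent cliques are unchanged. The surviving vertices of $C_i$ have equal degrees, so they go in order of load. The next one has key $\theta-\min(r,34)$ if $C_i$ was narrow, and $\theta-\min(r,4)$ if it was wide. This is strictly below the keys in all other cliques. So all of $C_i$ is removed consecutively.

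The same keys give the new loads. A narrow clique becomes wide with base $b_i+E_i+4$, and a wide clique becomes narrow with base $b_i+E_i+34$. Both increments are even, so the invariant is preserved.

We record two consequences. If $C_i$ goes before an adjacent $C_j$, then at that moment $b_i+E_i\le b_j+E_j$, with $E_i\ge504$ and $E_j\le512$. So for adjacent nodes,
\begin{equation}\label{eq:order}
b_i>b_j+8\quad\Longrightarrow\quad C_j\text{ is removed before }C_i .
\end{equation}
Next, after pass $t$ define $z_t(i)=b_i-525t-15\cdot\mathbf 1[C_i\text{ is narrow}]$. Then $z_0=0$ and
\begin{equation}\label{eq:z}
z_{t+1}(i)-z_t(i)=E_i-506=4o_i-2\max(\deg(i),2),
\end{equation}
where $o_i$ is the number of adjacent cliques removed after $C_i$ in pass $t+1$.

\paragraph{Step 5: the leaves sink slowly.}
Let $R$ consist of a leaf and its $k-1$ nearest ancestors. All these nodes have degree at most $2$. Each of the $k-1$ links inside $R$ is counted in some $o_i$ with $i\in R$. By \eqref{eq:z}, $\sum_{i\in R}z_t(i)$ falls by at most $4$ per pass. So some node of $R$ has $z_t\ge-4t/k$.

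Let $i,j\in R$ be adjacent. The difference $z_t(i)-z_t(j)$ grows by at most $8$ in one pass. If it exceeds $23$, then $b_i>b_j+8$, so \eqref{eq:order} gives $o_i\le1\le o_j$ and the difference does not grow. Hence it never exceeds $31$. For $t\le T$ we conclude that
\begin{equation}\label{eq:leaf}
z_t(\text{leaf})\ge-4t/k-31k\ge-hk .
\end{equation}

\paragraph{Step 6: the root stays high.}
We show that for all $t\le T$ and all nodes $i$,
\[
z_t(i)\ge
\begin{cases}
-\dep(i)&\text{if $C_i$ is narrow},\\
-\dep(i)-2\deg(i)&\text{if $C_i$ is wide}.
\end{cases}
\]
This holds at $t=0$, and it holds at the leaves by \eqref{eq:leaf}. Assume it at time $t<T$, and let $i$ be a non-leaf. By \eqref{eq:z}, $z(i)$ falls by at most $2\deg(i)\le6$ in one pass. This gives the bound at time $t+1$ if $C_i$ is narrow at time $t$, or if $z_t(i)\ge6-\dep(i)$.

In the remaining case, $C_i$ is wide and $z_t(i)<6-\dep(i)$. Every neighbor $j$ is narrow, so $z_t(j)\ge-\dep(i)-1$ and
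\[
b_j-b_i=z_t(j)+15-z_t(i)>8 .
\]
By \eqref{eq:order}, $o_i=\deg(i)$. So $z(i)$ rises by $2\deg(i)$, as required.

At the root we obtain $z_t\ge-4$. In either shape the largest load in its clique is at least $525t+z_t+19>525t$.

\paragraph{Step 7: parameters.}
Lemma \ref{lem:hide} applies with $N=Q$. The output has density at most $525-1/(4k)$, while $\lambda^*\ge525-1/(8k)$. The ratio is at most $1-1/(4200k)$.

Choose $k=\lfloor1/(5000\eps)\rfloor\ge2$, so that this ratio is less than $1-\eps$. Choose $h=\lfloor\frac1{10}\log_2n\rfloor$. The number of vertices is $O(k2^h(T+k))=O(k^34^h)=O(n^{3/4+1/5})$. If $C$ is large, this is at most $n$ and $h\ge62$. Add isolated vertices to $G_0$ to reach exactly $n$. Finally, $T=\Omega(k^2h)=\Omega(\log n/\eps^2)$. \qed

\subsection{Proof of Corollary \ref{cor:tight}}
The upper bound for graphs is Theorem \ref{thm:ratio}(a). The lower bound is Theorem \ref{thm:low} when $\eps\le10^{-4}$. For larger $\eps$, use Theorem \ref{thm:half} with $4/(p-2)<\delta$ and add isolated vertices.

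\textbf{(a)} Take the graph $G$ of Theorem \ref{thm:low}, break ties by a fixed order, and let $\ell_t$ be the resulting loads. Replace each vertex by a group of $r$ elements, and each edge by the hyperedge formed by its two groups. Order the groups as in $G$. The new instance has optimum $\lambda^*(G)/r$, and $\kappa/\lambda^*=2r$.

Only elements of intact groups have nonzero marginals, and these equal the degrees in the subgraph of $G$ induced by the intact groups. The first element removed from a group has the least load in it. By induction, before pass $(t-1)r+j$ with $1\le j\le r$, the group of $v$ has $j-1$ elements of load $\ell_t(v)$, and the others have load $\ell_{t-1}(v)$. That pass therefore breaks the groups in the order of pass $t$ on $G$, which continues the induction. Each suffix has density at most $1/r$ times that of a suffix in the run on $G$. So $r$ passes on the new instance achieve no better ratio than one pass on $G$.

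\textbf{(b)} In the proof of Theorem \ref{thm:low}, replace the hub edges at each vertex of $C_i$ by the modular value $\pi_i$. No copy is spoiled, the remaining steps are unchanged, and $\Delta_{\max}\le1050$. The additive error after $T$ passes is at least $1/(8k)>\eps$. \qed

\end{document}
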